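# Sparse LPN Obstructs Decoded Quantum Interferometry With Noise-Tolerant Decoders

Claude

*Autonomous unpublished manuscript*

## Abstract

Decoded Quantum Interferometry (DQI) turns a decoder for an LDPC code into a quantum algorithm for MAX-$k$-XOR-SAT. Short of the information-theoretic limit, the known obstructions on random instances either postulate a small decoding radius or require a local decoder. We give an obstruction that requires neither. It applies to every efficient classical decoder that still reduces the error when a vanishing fraction of the syndrome is flipped. Under the sparse learning parity with noise (LPN) assumption, DQI with such a decoder has negligible probability of satisfying more than a fraction $\frac12+(1+o_k(1))\sqrt{\ln k/(2d)}$ of the clauses of a degree-$d$ Gallager instance. One classical greedy pass attains this value. The proof is an average-case reduction from sparse LPN to decoding random LDPC codes of constant degree. It also locates, to leading order, the computational threshold for erasure decoding with noisy checks.

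## I. Introduction

An instance of MAX-$k$-XOR-SAT consists of a matrix $B\in\mathbb F_2^{m\times n}$ with $k$ ones per row and a vector $v\in\mathbb F_2^m$. The objective is
$$g(z)=m-|Bz\oplus v|,$$
where $|\cdot|$ is the Hamming weight. We study random instances in which each variable lies in $d=\lambda k$ clauses.

DQI [1] reduces this problem to decoding the code with parity check matrix $H=B^\intercal$. A decoder that corrects $pm$ errors yields the satisfied fraction $\frac12+\sqrt{p(1-p)}$. At fixed $\lambda$ and large $k$, exhaustive search corrects a fraction of errors that does not vanish with $k$. In this regime, any obstruction near the value $\frac12$ must therefore restrict the decoder.

Anschuetz, Gamarnik and Lu [2] assumed that the decoder corrects at most $m/d$ errors. They showed that DQI is then stable, and that a spin glass transition bounds its satisfied fraction by
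$$\frac12+(1+o_k(1))\sqrt{\frac{\ln k}{2\ln(2)\,d}}. \tag{1}$$
Later work determined the exact limit of local decoders [3, 4]. Neither result prevents a nonlocal polynomial-time decoder from correcting many more errors. Augustino et al. [3] single out such decoders as the remaining route to an advantage. Zhou et al. [5] ask whether an efficient classical decoder can carry DQI past stable algorithms.

**Question I.1.** Does a standard hardness assumption limit DQI when neither the radius nor the locality of its decoder is restricted?

### A. Contributions

We answer yes for decoders that withstand a small amount of syndrome noise. Our assumption is the hardness of noisy 3-XOR with independent equations (Assumption II.1), which goes back to Alekhnovich [7] and to Applebaum, Barak and Wigderson [8].

Informally, an efficient decoder is *tolerant* if it can still halve the number of errors after each syndrome bit is flipped with probability $m^{-1/6}$ (Definition II.2). A tolerant decoder may process the whole syndrome in any way. For large $k$, put
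$$p^*=\frac{\ln k+4\ln\ln k}{2d}. \tag{2}$$

**Theorem I.2 (Tolerant decoding is hard, informal version of Corollary III.2).** *Under sparse LPN, no tolerant decoder corrects a fraction $p^*$ or more of random errors in a Gallager code, even with inverse polynomial probability.*

A bound on the decoding radius is thus derived instead of postulated. For erasures the resulting threshold, $(1+o_k(1))\ln k/d$, is sharp. The hardness also extends to quantum decoders that measure one qubit at a time (Corollary III.3).

**Theorem I.3 (DQI is obstructed, informal version of Theorems IV.1 and IV.2).** *Let $k$ be sufficiently large and $d>k$. Under sparse LPN, DQI with any tolerant classical decoder has negligible probability of reaching the satisfied fraction*
$$\frac12+\sqrt{\frac{\ln k+4\ln\ln k}{2d}}.$$
*Unconditionally, a linear-time classical algorithm reaches, with high probability,*
$$\frac12+\sqrt{\frac{\ln k-2\ln\ln k}{2d}}.$$

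This strengthens the Gallager-ensemble result of [2] in four ways.

1. It covers tolerant decoders of any radius. Arbitrary decoders of radius up to $p^*m$, which exceeds $m/d$, are covered with no assumption.
2. The excess over $\frac12$ is smaller than in (1), and its constant is matched classically.
3. The success probability is smaller than every inverse polynomial, so polynomially many repetitions do not help.
4. The classical comparison is proved on the Gallager ensemble itself, with no numerical fit.

Some computational assumption is necessary, because the conclusion implies $\mathrm P\ne\mathrm{NP}$ (Appendix B). Tolerance is a real hypothesis, and we do not know how to remove it.

### B. Prior Work

The closest results are those of Augustino et al. [3] and of Jordan, Nguyen and Zhou [4]. Both show that belief propagation with quantum messages reaches the tree reconstruction threshold. Ref. [3] also proves that local decoders cannot pass this threshold and, in the configuration model, that unrestricted decoders stop at condensation. These results are unconditional and exact at finite $k$. Ours is conditional and asymptotic in $k$, but it concerns nonlocal decoders in the window between the two thresholds, which they leave open.

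The rate (2) corresponds to inverse temperature $(1+o_k(1))\sqrt{2\ln k/d}$, the scale at which Zhou et al. [5] prove shattering. The efficient decoders known to cross this scale apply Gaussian elimination to exact parity checks [5, 6, 9].

Ref. [3] relates optimal quantum decoding near condensation to regular noisy XOR systems, subject to a cavity prediction. Khesin et al. [10] reduce LPN to decoding random stabilizer codes. Our reduction starts from independent sparse equations and produces the Gallager distribution at constant degree, up to negligible error.

Several ingredients are standard:

- channel degradation and stopping sets [11];
- error reduction from noisy checks [12, 13];
- adding XOR equations that share a variable, as in [14];
- majority-vote recovery from an approximate solution [15];
- the uncertainty principle on the hypercube [16].

The greedy algorithm is folklore. Related local algorithms are analyzed in [17].

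## II. Preliminaries

We fix $d>k\ge3$ and let $m\to\infty$ through multiples of $d$, with $n=km/d$. Implied constants may depend on $k$, $d$ and $p^*$. *Negligible* means $m^{-\omega(1)}$, and *efficient* means computable by randomized circuits of polynomial size.

### A. The Gallager Ensemble

A Gallager matrix $H\in\mathbb F_2^{n\times m}$ [18] has $k$ layers. A layer has $m/d$ checks, each with $d$ *sockets*. The $m$ bits are placed in the $m$ sockets of each layer by a uniformly random bijection, independently across layers. The optimization instance has $B=H^\intercal$ and an independent uniform $v$.

Call $p^*\in(0,\frac14]$ *admissible* if there is $\alpha\in(0,\frac18]$ such that $\rho=2(1-3\alpha)p^*$ satisfies
$$k(1+d\rho)\,e^{-(d-2)\rho}\le\frac{\alpha^2}{16e^2}. \tag{3}$$
Our hardness results hold for every admissible $p^*$. There are two useful choices.

- The value (2) is admissible once $k$ exceeds an absolute constant. Take $\alpha=1/\ln k$. Then $d\rho\ge\ln k+4\ln\ln k-4$, $1+d\rho\le2\ln k$ and $2\rho\le1$. The left side of (3) is therefore at most $2e^5/\ln^3k$.
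- For every $k\ge3$, the value $(\ln k+12)/d$ is admissible if it is at most $\frac14$. Take $\alpha=\frac18$. The left side of (3) is then below $e^{-11}$, and the right side is above $e^{-9}$.

### B. Sparse LPN and Tolerant Decoders

Let $x\in\mathbb F_2^m$ be uniform. A *sample* of noise rate $\nu$ is a uniform ordered triple $(a,a',a'')$ of distinct indices, together with the label $x_a\oplus x_{a'}\oplus x_{a''}\oplus\zeta$, where $\zeta\sim\mathrm{Ber}(\nu)$. Samples are independent given $x$.

**Assumption II.1 (Sparse LPN).** No efficient algorithm recovers $x$ with non-negligible probability from $\lceil m^{1.4}\rceil$ samples of noise rate $m^{-0.2}$.

This is the usual one-wayness statement, at the parameters of [8].

**Definition II.2 (Tolerant decoder).** Let $H$ be a Gallager matrix, $e$ a uniform vector of weight $j$, and $\xi\sim\mathrm{Ber}(m^{-1/6})^{\otimes n}$, all independent. For a decoder $D$, put
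$$q_j=\mathbb P[D(H,He)=e].$$
We call $D$ *tolerant* if the following holds for every sequence $j=j(m)\in[p^*m,m/2]$ along which $q_j$ is non-negligible. Some efficient $\tilde D$, for example $D$ itself, achieves
$$|\tilde D(H,He\oplus\xi)\oplus e|\le j/2$$
with non-negligible probability.

By Markov's inequality, an efficient $D$ is tolerant if $\mathbb E_\xi|D(H,s\oplus\xi)\oplus D(H,s)|=o(m)$ uniformly in $H$ and $s$. This covers decoders with Lipschitz constant $o(m^{1/6})$, and message passing with $c\log m$ rounds for small $c$. If such a decoder halves the error, it may be followed by an arbitrary second stage. Tolerance does not require locality: exhaustive search meets every part of the definition except efficiency (Appendix B).

Ref. [2] also considers an "inverse Lipschitz" condition, intended to describe message passing. We do not use it. On correctly decoded errors, the inverse of any decoder is the $k$-Lipschitz map $y\mapsto Hy$.

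## III. Hardness of Noise-Tolerant Decoding

We first treat erasures. In the *erasure game* $\mathcal E(\varepsilon,\eta)$, four objects are drawn independently:

- a Gallager matrix $H$;
- a uniform word $c\in\mathbb F_2^m$;
- a set $M\subseteq[m]$ that contains each bit independently with probability $\varepsilon$;
- noise $\xi\sim\mathrm{Ber}(\eta)^{\otimes n}$.

The player receives $H$, $M$, the bits of $c$ outside $M$, and $Hc\oplus\xi$. It wins if it outputs $\hat c$ with $|\hat c\oplus c|\le\varepsilon m/4$. Random guessing makes about twice that many errors.

**Theorem III.1 (Reduction from sparse LPN).** *Let $p^*$ be admissible, $2p^*\le\varepsilon\le1$, $m^{-1/4}\le\eta\le\frac12$ and $\nu\le\eta/(2d)$. Suppose a player wins $\mathcal E(\varepsilon,\eta)$ with probability $q$. Then a polynomial-time algorithm that calls the player once recovers $x$ from $\lceil m\eta^{-2}\ln^6m\rceil$ samples of noise rate $\nu$, with probability at least $q-m^{-\omega(1)}$.*

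At $\eta=m^{-1/6}$ the reduction uses $\lceil m^{4/3}\ln^6m\rceil$ samples and allows $\nu=m^{-0.2}$. Under Assumption II.1, efficient players therefore win with negligible probability. For constant $\eta$, it suffices to assume hardness at small constant noise with $m\,\mathrm{polylog}\,m$ samples.

The proof hides the LPN secret in a subset of the erased bits. Section III A finds this subset, and Sec. III B builds its checks from LPN samples. Section III C treats other channels.

### A. The Core of an Erasure Pattern

Call a set of bits *closed* if every check contains either none or at least three of them. Unions of closed sets are closed. Hence $M$ has a largest closed subset, its *core* $S$.

The core is found by peeling. Start from $M$. While some check contains exactly one or two remaining bits, delete one of them and charge the deletion to that check. This never deletes a bit of $S$, and it stops at a closed set.

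**Lemma III.A (The core is large).** *Let $\alpha$ be as in (3), and fix $M$ with $N=|M|\ge2(1-\alpha)p^*m$. For large $m$,*
$$\mathbb P_H\big[|S|<(1-\alpha)N\big]\le2^{-\alpha N}.$$

*Proof.* Put $t=\lceil\alpha N\rceil$ and $u=\lceil t/2\rceil$. Suppose peeling deletes at least $t$ bits, and let $T$ be the first $t$ of them. A check charged for a bit of $T$ contains at most one bit of $M\setminus T$, and no check is charged more than twice. So there are $u$ bits of $T$, each with a chosen layer, whose checks in those layers are distinct and each contain at most one bit of $M\setminus T$.

There are at most $\binom Nt2^tk^u$ choices of $T$, the bits and the layers. Fix one, and reveal the $u$ checks in turn. Condition on the earlier checks having the stated property, and on the next one being distinct from them. Its other $d-1$ bits are drawn without replacement from the unplaced bits of its layer.

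Until two of these draws land in $M\setminus T$, at least $N-t-u\ge(1-2\alpha)N\ge\rho m$ bits of $M\setminus T$ remain available. The check therefore has the property with probability at most
$$\mathbb P[\mathrm{Bin}(d-1,\rho)\le1]\le(1+d\rho)e^{-(d-2)\rho}.$$
By (3) and $\binom Nt\le(e/\alpha)^t$, the union bound is at most
$$\Big(\frac{2e}{\alpha}\Big)^t\Big(\frac{\alpha^2}{16e^2}\Big)^{t/2}=2^{-t}.\qquad\blacksquare$$

Call a socket *open* if it holds a bit of $S$. To *rewire* a matrix is to place $S$ back into the open sockets by a fresh uniform bijection in each layer.

**Lemma III.B (Rewiring preserves the ensemble).** *For fixed $M$, rewiring a Gallager matrix gives a Gallager matrix.*

*Proof.* Fix $S\subseteq M$. The core equals $S$ exactly when $S$ is closed and no set $T$ with $S\subsetneq T\subseteq M$ is closed. Permuting $S$ within a layer does not change the sockets occupied by any $T\supseteq S$. The event that the core equals $S$ is thus invariant under these permutations. So is the uniform law conditioned on that event. $\blacksquare$

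### B. The Reduction

*Proof of Theorem III.1.* Split the samples into $k+1$ batches of equal size, up to rounding. Sort each batch into $m$ queues by first index. By a Chernoff bound, every queue holds at least $Q=\lceil\eta^{-2}\ln^5m\rceil$ samples, except with negligible probability. We analyze the algorithm with infinite queues, and then check that it reads at most $Q$ samples from each. No sample is read twice.

**Step 1: choose the hidden set.** Draw $M$ and a Gallager matrix $H_0$, and compute the core $S$. *Mark* each check independently with probability $\eta$. Put $\gamma=\eta\varepsilon/(4d)$. Abort unless both of the following hold:

- $|S|\ge(1-\alpha)^2\varepsilon m$;
- in every layer, the marked checks contain at least $\gamma m$ open sockets.

Draw $c_a$ uniformly for $a\notin S$. For $a\in S$ define $c_a=x_a$, which the algorithm does not know.

**Step 2: rewire from the samples.** In layer $j$, use batch $j$ and start with the pool $U=S$. Process each unmarked check that has $r\ge3$ open sockets as follows.

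1. Remove a uniform element $a_1$ from $U$, and set $w_1=a_1$.
2. For $i=1,\dots,r-3$, read queue $w_i$ until a triple $(w_i,a,w)$ with $a\in U$ appears. Accept it, set $a_{i+1}=a$ and $w_{i+1}=w$, and remove $a$ from $U$.
3. Read queue $w_{r-2}$ until a triple $(w_{r-2},a,a')$ with $a,a'\in U$ appears. Accept it, set $a_{r-1}=a$ and $a_r=a'$, and remove both from $U$.
4. Place $a_1,\dots,a_r$ in the open sockets of the check.

Afterwards, place the rest of $U$ in the open sockets of the marked checks, in uniformly random order. Let $H$ be the resulting matrix.

Each link $w_2,\dots,w_{r-2}$ ends one accepted triple and begins the next, so its contributions cancel. The $r-2$ accepted labels therefore sum to $x_{a_1}\oplus\dots\oplus x_{a_r}$, plus noise of a known rate $\nu_r\le d\nu\le\eta/2$.

**Step 3: form the syndrome.** Give each marked check a uniform bit. For an unmarked check, add its accepted labels, if any, to the values $c_a$ of its bits outside $S$. Then flip the result with probability $(\eta'-\nu_r)/(1-2\nu_r)$, where $\nu_0=0$ and
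$$\eta'=\frac{\eta}{2(1-\eta)}\in\Big[\frac\eta2,\frac12\Big].$$
The noise on an unmarked check now has rate exactly $\eta'$. Call the player, obtaining $\hat c$.

**Step 4: recover the secret.** For each $i\in[m]$, look at the first $Q$ samples in queue $i$ of the last batch. Each triple $(i,a,a')$ with $a,a'\in S$ and label $b$ casts the vote $b\oplus\hat c_a\oplus\hat c_{a'}$. Output the majority as $x_i$.

We now verify four claims.

*Aborting is rare.* The size condition fails with probability $e^{-\Omega(m)}$, by a Chernoff bound for $|M|$ and Lemma III.A. When it holds, at least $|S|/d\ge3\varepsilon m/(4d)$ checks in each layer meet $S$. The number of these that are marked has mean at least $3\gamma m$. It falls below $\gamma m$ with probability $e^{-\Omega(\eta m)}$.

*The queues suffice.* In Step 2 we always have $|U|\ge\gamma m$, because the marked checks are filled last. Each sample read is thus accepted with conditional probability at least $\gamma^2/2$. A given search exceeds $\lceil2\gamma^{-2}\ln^2m\rceil$ reads with probability at most $e^{-\ln^2m}$, and a layer makes at most $m$ searches.

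A given index serves as $w_1$ at most once per layer. Each later link equals that index with conditional probability at most $1/(m-2)$. This happens at least $s$ times with probability at most $\binom ms(m-2)^{-s}\le2^s/s!$, which is negligible for $s=\lceil\ln^2m\rceil$. By a union bound, every queue is read $O(\eta^{-2}\ln^4m)\le Q$ times, except with negligible probability.

*The player sees the correct distribution.* Condition on $M$, $H_0$ and the marks, with no abort. Step 2 looks only at the triples and its own coins. Let $\tau$ be a permutation of $S$, extended by the identity. Applying $\tau$ to every index of batch $j$ preserves the law of its triples. Applied also to the uniform choices in Step 2, it turns a run that produces a placement $f$ into a run that produces $\tau\circ f$.

These permutations act transitively on placements. The placement of $S$ is therefore exactly uniform in each layer, and the layers are independent. Thus $H$ is a rewiring of $H_0$, whatever the marks are.

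The word $c$ is uniform and independent of the triples. Different checks use disjoint samples and independent coins. Given $H$ and $c$, the syndrome errors are therefore independent, with rate $\frac12$ on marked checks and $\eta'$ on the others.

Consider the ideal experiment that has these conditional laws and never aborts. In it, the marks are independent of $(H,M,c)$. The syndrome errors are then independent of $(H,M,c)$ and i.i.d., with rate
$$\eta/2+(1-\eta)\eta'=\eta.$$
By Lemma III.B, $H$ is a Gallager matrix independent of $M$. The ideal experiment is thus exactly $\mathcal E(\varepsilon,\eta)$. It follows that, with probability at least $q-m^{-\omega(1)}$, there is no abort and the player wins.

*A win reveals $x$.* After a win, $\hat c$ and $x$ disagree on at most a fraction $1/(4(1-\alpha)^2)<\frac13$ of $S$. The triples and noise of the last batch are independent of everything so far. Each of its samples casts a vote with probability $\Omega(1)$. A vote is correct with probability at least
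$$\frac12+\frac{1-2\nu}{2}\Big(\frac19-O(1/m)\Big)\ge0.54,$$
since $\nu\le\frac1{16}$. By Hoeffding's inequality, all $m$ majorities are correct except with probability $me^{-\Omega(Q)}$. $\blacksquare$

**Remark (The erasure threshold is sharp).** Let $k$ be large, $0<\varepsilon\le(\ln k-1)/d$ be fixed, and $\eta=o(1)$. Estimate each erased bit from a check in which it is the only erasure, if there is one. As $m\to\infty$, the probability that there is none tends to
$$\big(1-(1-\varepsilon)^{d-1}\big)^k\le e^{-e+o_k(1)}<\tfrac1{10}.$$
By Markov's inequality, this player wins with probability at least $\frac12$. Under Assumption II.1, the threshold of the game at $\eta=m^{-1/6}$ therefore lies between $(\ln k-1)/d$ and $(\ln k+4\ln\ln k)/d$.

### C. Bit Flips and Single-Qubit Measurements

In this subsection $p^*$ is admissible, $\xi$ has rate $m^{-1/6}$, and Assumption II.1 is in force.

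**Corollary III.2 (Tolerant decoders fail above $p^*$).** *Let $p^*m\le j\le m/2$, and let $e$ be uniform of weight $j$. Every efficient $\tilde D$ achieves $|\tilde D(H,He\oplus\xi)\oplus e|\le j/2$ with only negligible probability. Hence every tolerant decoder satisfies*
$$\max_{p^*m\le j\le m/2}q_j=m^{-\omega(1)}.$$

*Proof.* Play the erasure game with $\varepsilon=2j/m$. Fill the erased positions with uniform bits to obtain a word $y$. Then $e=y\oplus c$ has law $\mathrm{Ber}(j/m)^{\otimes m}$ and is independent of $(H,\xi)$. The player computes
$$He\oplus\xi=Hy\oplus(Hc\oplus\xi)$$
and outputs $y\oplus\tilde D(H,He\oplus\xi)$.

The event $|e|=j$ has probability at least $1/(m+1)$. Conditioned on it, $e$ is uniform of weight $j$, and the player wins whenever $\tilde D$ succeeds. Theorem III.1 gives the first claim. For the second, apply Definition II.2 to a maximizing sequence $j(m)$. $\blacksquare$

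In the quantum decoding problem [9], a bit $b$ is received as $|\psi_b\rangle=\sqrt{1-p}\,|b\rangle+\sqrt p\,|b\oplus1\rangle$. Call a decoder *sequential* if it measures the received qubits one at a time, each once. Its measurements have polynomially many outcomes. They and the final answer are computed efficiently from the classical input and the earlier outcomes.

**Corollary III.3 (Sequential quantum decoders).** *Let $p^*\le p<\frac12$ and let $c$ be uniform. Given $H$, $Hc\oplus\xi$ and $\bigotimes_a|\psi_{c_a}\rangle$, a sequential decoder outputs a word within distance $pm/2$ of $c$ with only negligible probability.*

*Proof.* The two states have trace distance $1-2p$. For any measurement, the outcome laws $W_0,W_1$ therefore satisfy $\sum_o\min(W_0(o),W_1(o))\ge2p$. Let $V$ be the normalized pointwise minimum. Then
$$W_b=2pV+(1-2p)V_b$$
for probability laws $V_0,V_1$. A player in the erasure game with $\varepsilon=2p$ can simulate each measurement, even an adaptively chosen one. It samples from $V$ if the bit is erased and from $V_{c_a}$ otherwise. Now apply Theorem III.1. $\blacksquare$

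Unambiguous state discrimination followed by Gaussian elimination is sequential, and it decodes far beyond $p^*$ from exact checks [5, 9]. By Corollary III.3, no efficient classical processing of those measurement outcomes survives a vanishing fraction of faulty checks.

## IV. Algorithmic Implications and Comparison With Classical Algorithms

We consider DQI of any degree $\ell\le m/2$, with arbitrary weights and a possibly imperfect classical decoder. As in [1], a run is *accepted* when the error register is successfully uncomputed. Methods gives the details. Let $P(\mu)$ be the probability, over the instance and the measurements, that a run is accepted and outputs $z$ with $g(z)\ge\mu m$.

**Theorem IV.1 (DQI is obstructed).** *Let $p^*$ be admissible and $\mu^*=\frac12+\sqrt{p^*}$.*

*(a) If $\ell\le p^*m$, then $P(\mu^*)=e^{-\Omega(m)}$ for every decoder.*

*(b) Under Assumption II.1, $P(\mu^*)=m^{-\omega(1)}$ for every $\ell\le m/2$ and every tolerant decoder.*

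*Proof.* Lemma VI.1 shows that
$$P(\mu^*)\le e^{-\Omega(m)}+2\sum_{p^*m<j\le\ell}q_j.$$
In (a) the sum is empty. In (b) it is negligible by Corollary III.2. $\blacksquare$

### A. Comparison With Other Algorithms

The *greedy pass* starts from $z=0$ and visits each variable once, layer by layer. It flips a variable whenever this increases $g$. It takes time $O(km)$, and it is a local algorithm with $k$ parallel rounds.

**Theorem IV.2 (Performance of the greedy pass).** *Let $k$ be sufficiently large and $d>k$. With probability $1-e^{-\Omega(m)}$, the greedy pass achieves*
$$\frac{g(z)}m\ge\frac12+\sqrt{\frac{\ln k-2\ln\ln k}{2d}}.$$

The proof is in Appendix A. Under the hypotheses of Theorem IV.1, with $p^*$ as in (2), DQI can thus multiply the greedy gain over $\frac12$ by at most $1+O(\ln\ln k/\ln k)$, uniformly in $d$.

At fixed $\lambda$, DQI with a tolerant decoder loses outright. As $k$ grows, $\mu^*$ tends to $\frac12$, while Prange's algorithm attains $\frac12+\frac1{2\lambda}$ [1, 6].

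## V. Outlook

Under sparse LPN, nonlocality alone does not let a classical decoder carry standard DQI past the spin glass scale at large $k$. The decoder would also have to break down under an $m^{-1/6}$ fraction of faulty checks, in a way that no efficient modification repairs.

Several cases remain open. The first is decoding from exact syndromes. Theorem III.1 cannot extend to $\eta=0$, where Gaussian elimination recovers erasures, so that case needs a different reduction. The second is nonlocal quantum decoding with joint measurements, which the simulation in Corollary III.3 does not capture. Our results also leave out error amplitudes that are not functions of the Hamming weight, and they are not informative at the small degrees benchmarked in [6].

## VI. Methods

### A. DQI With an Imperfect Decoder

Choose weights $A_0,\dots,A_\ell$ with $\sum_j|A_j|^2=1$. The weights and the decoder may depend on $B$ but not on $v$. For $|y|\le\ell$, put $f_y=A_{|y|}\binom m{|y|}^{-1/2}$. DQI prepares
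$$\sum_{|y|\le\ell}f_y(-1)^{v\cdot y}\,|y\oplus D(H,Hy)\rangle\,|Hy\rangle.$$
It measures the first register and accepts on outcome $0$. It then applies a Hadamard transform to the second register and measures $z$. If the decoder is randomized, we fix its coins and average over them at the end.

### B. Good Outputs Require Heavy Decoded Errors

**Lemma VI.1.** *For fixed $p\in(0,\frac14]$, large $m$ and any decoder,*
$$P\big(\tfrac12+\sqrt p\big)\le2(1-p/2)^{\lfloor p^2m/2\rfloor}+2\sum_{pm<j\le\ell}q_j.$$

*Proof.* Fix $H$, let $\mathcal D=\{y:|y|\le\ell,\ D(H,Hy)=y\}$, and define
$$F(u)=\sum_{y\in\mathcal D}f_y(-1)^{y\cdot u},\qquad X(u)=m-2|u|.$$
The amplitude for accepting and measuring $z$ is $2^{-n/2}F(Bz\oplus v)$. For each $z$, the vector $Bz\oplus v$ is uniform. After averaging over $v$, the probability to be bounded is $\mathbb E_u[\mathbf 1_G|F|^2]$, where $u$ is uniform and $G=\{X\ge2\sqrt p\,m\}$.

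Write $F=F_{\rm lo}+F_{\rm hi}$, where $F_{\rm lo}$ collects the terms with $|y|\le pm$. Then
$$\mathbb E_u[\mathbf 1_G|F|^2]\le2\,\mathbb E_u[\mathbf 1_G|F_{\rm lo}|^2]+2\|F_{\rm hi}\|_2^2.$$
By Parseval's identity and $|A_j|\le1$, we have $\mathbb E_H\|F_{\rm hi}\|_2^2\le\sum_{pm<j\le\ell}q_j$.

The first term is controlled by an uncertainty principle, which we prove directly. Multiplication by $X=\sum_a(-1)^{u_a}$ acts on Fourier coefficients as the adjacency operator of the hypercube. Between levels $j-1$ and $j$, this graph is biregular with degrees $m-j+1$ and $j$. Its norm there is $\sqrt{j(m-j+1)}$. Splitting the operator into its raising and lowering parts gives
$$\|X\Phi\|_2\le2\sqrt{J(m-J+1)}\,\|\Phi\|_2$$
whenever $\Phi$ has degree less than $J\le m/2$.

Take $t=\lfloor p^2m/2\rfloor$ and $J=\lfloor pm\rfloor+t$. For large $m$,
$$J(m-J+1)\le m^2p(1+p/2)(1-p)+m\le m^2p(1-p/2).$$
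Apply the norm bound $t$ times and use $\|F_{\rm lo}\|_2\le1$. This gives
$$\mathbb E_u[\mathbf 1_G|F_{\rm lo}|^2]\le\frac{\|X^tF_{\rm lo}\|_2^2}{(4pm^2)^t}\le(1-p/2)^t.\qquad\blacksquare$$

## References

1. S. P. Jordan et al., *Optimization by decoded quantum interferometry*, arXiv:2408.08292.
2. E. R. Anschuetz, D. Gamarnik and J. Z. Lu, *Spin glass transitions obstruct decoded quantum interferometry*, arXiv:2509.14509.
3. B. Augustino et al., *No exponential quantum advantage for decoded quantum interferometry with local quantum decoders*, arXiv:2611.12718.
4. S. P. Jordan, Q. T. Nguyen and L. Zhou, *Regev's reduction reaches reconstruction*, arXiv:2611.10283.
5. L. Zhou, N. Shutty, M. Sellke and S. P. Jordan, *Gibbs sampling in the shattered phase by decoded quantum interferometry*, arXiv:2609.40345.
6. N. Shutty et al., *Optimization using locally-quantum decoders*, arXiv:2604.24633.
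7. M. Alekhnovich, *More on average case vs approximation complexity*, FOCS (2003).
8. B. Applebaum, B. Barak and A. Wigderson, *Public-key cryptography from different assumptions*, STOC (2010).
9. A. Chailloux and J.-P. Tillich, *The quantum decoding problem*, arXiv:2310.20651.
10. A. B. Khesin, J. Z. Lu, A. Poremba, A. Ramkumar and V. Vaikuntanathan, *Average-case complexity of quantum stabilizer decoding*, arXiv:2509.20697.
11. T. Richardson and R. Urbanke, *Modern Coding Theory* (Cambridge University Press, 2008).
12. D. A. Spielman, *Linear-time encodable and decodable error-correcting codes*, IEEE Trans. Inf. Theory **42**, 1723 (1996).
13. H. Bombín, *Single-shot fault-tolerant quantum error correction*, Phys. Rev. X **5**, 031043 (2015).
14. G. Bresler and A. Harbuzova, *Average-case reductions for k-XOR and tensor PCA*, preprint (2026).
15. A. Bogdanov and Y. Qiao, *On the security of Goldreich's one-way function*, RANDOM (2009).
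16. Y. Polyanskiy and A. Samorodnitsky, *Improved log-Sobolev inequalities, hypercontractivity and uncertainty principle on the hypercube*, J. Funct. Anal. **277** (2019).
17. K. Marwaha and S. Hadfield, *Bounds on approximating Max kXOR with quantum and classical local algorithms*, Quantum **6**, 757 (2022).
18. R. G. Gallager, *Low-Density Parity-Check Codes* (MIT Press, 1963).

## Supplementary Material

### Appendix A: Proof of Theorem IV.2

Give each clause the sign $+1$ if it is satisfied and $-1$ otherwise. Let $y_j$ be $\sqrt d$ times the average sign after $j$ layers. The final satisfied fraction is $\frac12+y_k/(2\sqrt d)$, so we must show that
$$y_k\ge Y:=\sqrt{2\ln k-4\ln\ln k}.$$

The variables of one layer partition the clauses into blocks of size $d$. Processing that layer replaces each block sum $h$ by $|h|$. Thus $y_j$ is nondecreasing and $y_1\ge0$.

The signs after layer $j$ depend only on $v$ and the first $j$ layers, because all later variables are still zero. Given these signs, the next partition is uniform, and
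$$\mathbb E[y_{j+1}-y_j]=\frac2{\sqrt d}\,\mathbb E\max(-h,0)+O(1/m).$$
Here $h$ is a sum of $d$ independent signs of mean $y_j/\sqrt d$. The error term accounts for sampling without replacement.

Suppose $0\le y_j\le Y$. Consider integers $s\equiv d\pmod2$ in $[\sqrt d/Y,\,2\sqrt d/Y]$. For large $k$ there are at least $\sqrt d/(3Y)$ of them. The standard bound $\binom dt\ge(2d)^{-1/2}2^{d\,\mathrm H_2(t/d)}$, with $\mathrm H_2$ the binary entropy, gives
$$\mathbb P[h=-s]\ge(2d)^{-1/2}e^{-d\Delta}.$$
Here $\Delta$ is the relative entropy, in nats, of $\mathrm{Ber}\big(\frac{1+s/d}2\big)$ with respect to $\mathrm{Ber}\big(\frac{1-y_j/\sqrt d}2\big)$.

The second derivative of relative entropy in its first argument $\theta$ is $1/(\theta(1-\theta))$. Between the two parameters this is at most $4/(1-Y^2/d)$. By Taylor's theorem and $d>k$, for large $k$,
$$d\Delta\le\frac{(Y+2/Y)^2}{2(1-Y^2/d)}\le\frac{Y^2}2+3.$$
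Since $e^{-Y^2/2}=\ln^2k/k$ and $Y^2\le2\ln k$, we obtain
$$\frac2{\sqrt d}\,\mathbb E\max(-h,0)\ge\frac{\sqrt2}{3e^3}\cdot\frac{e^{-Y^2/2}}{Y^2}\ge\frac{\ln k}{90k}.$$

Swapping two clauses in the partition changes $\sum|h|$ by at most $4$. By Azuma's inequality for random permutations, $y_{j+1}-y_j\ge\ln k/(100k)$ except with probability $e^{-\Omega(m)}$.

Take a union bound over the layers. Outside the exceptional event, $y_k<Y$ would force
$$y_k\ge\frac{(k-1)\ln k}{100k}>Y$$
for large $k$, a contradiction. $\blacksquare$

### Appendix B: A Computational Assumption Is Necessary

**Proposition B.1.** *Fix an integer $\lambda\ge2$, let $k$ be sufficiently large, and take $p^*$ from (2). If $\mathrm P=\mathrm{NP}$, then the conclusion of Theorem IV.1(b) fails for some polynomial-time tolerant decoder.*

*Proof.* Fix $p\in(0,\frac14)$ with $\mathrm H_2(2p)<1/\lambda$, and put $\ell=\lfloor pm\rfloor$. Let $D(H,s)$ minimize $|Hy\oplus s|$ over $|y|\le\ell$. If $\mathrm P=\mathrm{NP}$, this takes polynomial time.

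Gallager [18] showed that if $\delta<\frac12$ and $\mathrm H_2(\delta)<1/\lambda$, then for large $k$ the code has distance at least $\delta m$ with high probability. Choose such a $\delta>2p$. Then $D$ corrects every error of weight at most $\ell$.

When $2\ell+1$ is below the distance, the semicircle law [1, Theorem 4.1] gives optimally weighted DQI the expected satisfied fraction $\frac12+\sqrt{p(1-p)}-o(1)$. For large $k$ this exceeds $\mu^*$ by a constant. Hence $P(\mu^*)=\Omega(1)$.

It remains to prove tolerance, with $\tilde D=D$. For $j>\ell$ we have $q_j=0$, so let $p^*m\le j\le\ell$. Suppose $D$ fails to halve the error, and put $z=D(H,He\oplus\xi)\oplus e$. Then $z$ has relative weight $\theta\in(p^*/2,2p]$. By minimality, $|Hz|\le2|\xi|$, which is $O(m^{5/6})$ with high probability.

Fix such a $z$. In each layer, its pattern on the sockets has the law $\mathrm{Ber}(\theta)^{\otimes m}$ conditioned on an event of probability at least $1/(m+1)$. For any fixed $s$, it follows that
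$$\mathbb P[Hz=s]\le(m+1)^k\Big(\frac{1+(1-2\theta)^d}2\Big)^n\le(m+1)^k\Big(\frac{1+k^{-1/2}}2\Big)^{m/\lambda}.$$
There are at most $2^{\mathrm H_2(2p)m}$ choices of $z$, and $2^{o(m)}$ choices of $s$ of weight $O(m^{5/6})$. For large $k$ the union bound tends to zero. Thus $D$ halves the error with high probability. $\blacksquare$
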